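\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Discrete regularization by layer stripping]{A short proof of discrete regularization for the inverse problem for the 1+1 dimensional wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korpela, Lassas and Oksanen proved that the wave speed $c$ in $(\p_t^2-c(x)^2\p_x^2)u=0$, $x>0$, can be recovered from one discretized boundary measurement with noise level $\epsilon$, up to an error $C\epsilon^{1/270}$ in the $C^2$ norm. We give a short, self-contained proof based on one explicit layer stripping recursion. Under the same hypotheses it yields the error $C\epsilon^{2/9}$.
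\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of the wave speed $c(x)$ in the equation
\[
(\p_t^2-c(x)^2\p_x^2)u(x,t)=0,\qquad x>0,
\]
from discretized and noisy measurements at $x=0$. Korpela, Lassas and Oksanen \cite{KLO19} constructed regularization strategies for this problem with the H\"older exponent $1/270$ for a single measurement, and $1/54$ for the discretized Neumann-to-Dirichlet map. Their proof uses the Boundary Control method and builds on the estimates in \cite{KLO16}. It passes through the Blagove\v{s}\v{c}enski\u{\i} identities, exact controllability, a family of regularized operator inverses, and a discretization analysis for each of the operators involved.

In this paper all of that is replaced by one classical observation. There is a function $B$ on a square whose values on the diagonal are given by the measured signal, whose values on one edge determine $c$, and which solves a first order equation with a quadratic right-hand side, see \eqref{B}. We integrate this equation from the diagonal to the edge by the midpoint rule, and bound the error by induction on the distance to the diagonal. The mesh size is the only regularization parameter.

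The argument proves both theorems of \cite{KLO19} at once, with the exponent $2/9$. It uses no result from \cite{KLO16,KLO19}, and the only fact about the wave equation that we take for granted is the unique solvability of the forward problem. As in \cite{KLO19}, the method is direct: it is an explicit map, involving no optimization and no initial guess. Layer stripping itself is not new, and its sources are discussed in Section \ref{literature}.

\section{Regularization Strategy}

\subsection{The forward map}

The setting is that of \cite{KLO19}. All functions are real-valued. Let $M=[0,\infty)$, and let $C^k_b(M)$ be the space of $C^k$ functions for which $\norm{c}_{C^k}=\sum_{p\le k}\sup_M|c^{(p)}|$ is finite. Fix positive numbers $C_0,C_1,L_0,L_1,m$ and $T>L_1/C_0$, and put
\[
\mathcal V^3=\{c\in C^3_b(M);\ C_0\le c\le C_1,\ \norm{c}_{C^3}\le m,\ \operatorname{supp}(c-1)\subset[L_0,L_1]\}.
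\]
Unless stated otherwise, constants, including those in $O(\cdot)$, depend only on these six numbers. We abbreviate $L^2=L^2(0,2T)$.

For $c\in\mathcal V^3$ and $f\in L^2$, let $u^f\in H^1(M\times(0,2T))$ be the unique weak solution of
\begin{equation}\label{wave}
(\p_t^2-c(x)^2\p_x^2)u=0,\qquad \p_xu(0,t)=f(t),\qquad u|_{t=0}=\p_tu|_{t=0}=0.
\end{equation}
The Neumann-to-Dirichlet map $\Lambda f=u^f|_{x=0}$ belongs to the space $Y$ of bounded operators on $L^2$. With $H$ the Heaviside function, the two forward maps are
\[
\mathcal A:\mathcal V^3\to Y,\quad \mathcal A(c)=\Lambda,
\qquad
\mathcal A_0:\mathcal V^3\to L^2,\quad \mathcal A_0(c)=\Lambda H.
\]
The reconstruction error is measured in $Z=C^2_b(M)$.

Let $\mathcal F:\mathcal V^3\to E$ be one of these maps. Following \cite{KLO16}, we call continuous maps $\mathcal R_\alpha:E\to Z$, $0<\alpha<1$, a \emph{regularization strategy} for $\mathcal F$ if $\mathcal R_\alpha(\mathcal F(c))\to c$ as $\alpha\to0$ for each $c\in\mathcal V^3$. The strategy is \emph{admissible} with a parameter choice $\alpha(\epsilon)\to0$ if, for each $c\in\mathcal V^3$,
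\[
\lim_{\epsilon\to0}\ \sup\big\{\norm{\mathcal R_{\alpha(\epsilon)}(g)-c}_Z;\ \norm{g-\mathcal F(c)}_E\le\epsilon\big\}=0 .
\]

\subsection{Regularization from discretized measurements}

Let $\mathcal P^N\subset L^2$ consist of the functions that are constant on each interval $[kT/N,(k+1)T/N)$, $0\le k<2N$, and let $P^N$ be the orthogonal projection onto $\mathcal P^N$.

\subsubsection{A single measurement}
Here the datum is a noisy version of $P^N\Lambda H$, where $N$ is a power of two and is at least
\[
N_0(\epsilon)=2^{\lfloor\frac47\log_2\epsilon^{-1}\rfloor}.
\]

\begin{theorem}\label{thm1}
The map $\mathcal A_0$ has a regularization strategy $\mathcal R^{(0)}_\alpha$ that is admissible with $\alpha_0(\epsilon)=\epsilon^{4/45}$ and has the following property. There are $\wt\epsilon_0,C>0$ such that
\[
\big\|\mathcal R^{(0)}_{\alpha_0(\epsilon)}(\wt m)-c\big\|_Z\le C\epsilon^{2/9}
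\]
whenever $c\in\mathcal V^3$, $0<\epsilon<\wt\epsilon_0$, $N=2^l\ge N_0(\epsilon)$, and $\wt m\in\mathcal P^N$ satisfies $\norm{\wt m-P^N\Lambda H}_{L^2}\le\epsilon$.
\end{theorem}

\subsubsection{Several measurements}
Here the datum is a noisy version of $\Lambda_N=P^N\Lambda P^N$. Operators on $\mathcal P^N$ are extended by zero on the orthogonal complement.

\begin{theorem}\label{thm2}
The map $\mathcal A$ has a regularization strategy $\mathcal R^{(1)}_\alpha$ that is admissible with $\alpha_1(\epsilon)=\epsilon^{4/9}$ and has the following property. There are $\wt\epsilon_1,C>0$ such that
\[
\big\|\mathcal R^{(1)}_{\alpha_1(\epsilon)}(\wt\Lambda_N)-c\big\|_Z\le C\epsilon^{2/9}
\]
whenever $c\in\mathcal V^3$, $0<\epsilon<\wt\epsilon_1$, $N\ge\epsilon^{-4}$, and $\wt\Lambda_N$ is a linear operator on $\mathcal P^N$ with $\|\wt\Lambda_N-\Lambda_N\|_Y\le\epsilon$.
\end{theorem}

Since $2/9>1/54>1/270$, these statements contain \cite[Theorems 1 and 2]{KLO19}. For us $\alpha$ only labels a mesh size, and we have normalized it so that $\alpha_0$ and $\alpha_1$ have the form used there. The strategies are defined in \eqref{strategies} and consist of three steps.
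\begin{enumerate}
\item Take second differences of local averages of the measured signal, see \eqref{start}.
\item Run the recursion \eqref{rec}. It approximates $-c'/2$ in the travel time coordinate.
\item Return to the coordinate $x$ and mollify, see \eqref{Rn}.
\end{enumerate}

\subsection{Previous literature}\label{literature}

The one-dimensional inverse problem was first solved in spectral form, notably by Gel'fand and Levitan \cite{GL}. Time domain methods go back to Blagove\v{s}\v{c}enski\u{\i} \cite{Bl} and to Sondhi and Gopinath \cite{SG}. The use of Goursat problems and non-linear Volterra equations to obtain uniqueness and stability is also classical, see \cite{Bl,Sy,Ro}.

The work closest to our proof is the literature on layer stripping, also called downward continuation or the Schur algorithm: Santosa and Schwetlick \cite{SS}, Bube and Burridge \cite{BB}, and Bruckstein, Levy and Kailath \cite{BLK}. Equation \eqref{B} is the two-component system for up- and downgoing waves used there, with the two components placed on the two halves of a square, and \eqref{rec} is a variant of the recursions used there. Convergence of difference schemes of this kind was proved by Bube \cite{Bu}; see also \cite{KSS}. We claim no novelty for these ideas. Our contribution is to arrange them into a short and complete proof of Theorems \ref{thm1} and \ref{thm2}, with $L^2$ noise, $C^3$ wave speeds and a globally continuous reconstruction map.

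The Boundary Control method is due to Belishev \cite{Be}. Unlike our argument, it applies in all dimensions. Its regularization in \cite{KLO16,KLO19} ends with a change of coordinates and a mollification, and our step (3) follows that pattern. Recently this regularization has been compared numerically with the Sondhi--Gopinath method \cite{AB}, and has been applied, with the exponent $1/54$, to an inverse spectral problem \cite{HKLO}.

\subsection{Notations}

Let $X$ be the space of Lipschitz functions on $M$ that vanish on $[T,\infty)$, equipped with the supremum norm. For $\rho\in X$ set
\begin{equation}\label{Phi}
v(y)=\exp\Big(-2\int_0^y\rho\Big),\qquad \chi(y)=\int_0^yv,\qquad \Phi(\rho)=v\circ\chi^{-1}.
\end{equation}
As $v$ is bounded above and below by positive constants, $\Phi(\rho)\in C^1_b(M)$.

Given $c\in\mathcal V^3$, let $\tau(x)=\int_0^x c^{-1}$ be the travel time and put
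\[
\chi=\tau^{-1},\qquad v=c\circ\chi,\qquad \rho=-\tfrac12\,c'\circ\chi .
\]
Then $\norm{\rho}_{C^2}\le C$, and $\rho\in X$ because $\tau(L_1)\le L_1/C_0<T$. Moreover $\chi'=v$, $v'=-2\rho v$ and $v(0)=1$. Hence the notation agrees with \eqref{Phi}, and $c=\Phi(\rho)$.

We now define the reconstruction. Let $n\ge1$ be an integer, $h=T/n$ and $g\in L^2$. Let $g_k$ be the mean of $g$ over $[kh,(k+1)h)$, and set
\begin{equation}\label{start}
s_0=0,\qquad s_i=\frac{g_{2i-2}-g_{2i-1}-g_{2i}+g_{2i+1}}{2h^2},\quad 0<i<n.
\end{equation}
We fill a matrix $(b_{i,j})_{0\le i,j<n}$ from the diagonal outwards. Put $b_{i,j}=s_i$ if $|i-j|\le1$, and for $d=1,2,\dots$ put
\begin{equation}\label{rec}
b_{i,\,i\pm(d+1)}=b_{i,\,i\pm(d-1)}+2h\,b_{d,0}\,b_{i\pm d,\,i}
\end{equation}
whenever $0\le i\pm(d+1)<n$. The entries on the right are at distance at most $d$ from the diagonal, so the recursion is explicit. Let $\rho_g\in X$ be linear on each interval $[dh,(d+1)h]$, with $\rho_g(dh)=b_{d,0}$ for $0\le d<n$.

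Fix once and for all $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$, and define
\begin{equation}\label{Rn}
\Gamma_hf(x)=\int_0^1f(x+hs)\varphi(s)\,ds,\qquad R_n(g)=\Gamma_h\Phi(\rho_g).
\end{equation}
Finally, let $n(\alpha)$ be the largest power of two not exceeding $\alpha^{-5/2}$, and set
\begin{equation}\label{strategies}
\mathcal R^{(0)}_\alpha(g)=R_{n(\alpha)}(g),\quad g\in L^2,\qquad
\mathcal R^{(1)}_\alpha(L)=\mathcal R^{(0)}_{\alpha^{1/5}}(LH),\quad L\in Y.
\end{equation}

\subsection{The proofs of the main results}

We write $\mu=\Lambda H$. Since $c=1$ near $0$, the even extension of $c$ to $\R$ is $C^3$. With this extension $v$ is even, while $\tau$, $\chi$ and $\rho$ are odd.

\begin{lemma}\label{lemB}
Let $c\in\mathcal V^3$. Then $\norm{\mu}_{C^4([0,2T])}\le C$, and there is a function $B$ with $\norm{B}_{C^2([0,T]^2)}\le C$ such that
\begin{equation}\label{B}
\begin{gathered}
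\p_\eta B(\xi,\eta)=-\rho(\xi-\eta)B(\eta,\xi),\\
B(\xi,0)=\rho(\xi),\qquad B(\xi,\xi)=\mu''(2\xi).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $q=\rho'+\rho^2$ is even, and $\norm{q}_{C^1}\le C$. We solve
\begin{equation}\label{goursat}
w(\xi,\eta)=1-\int_0^\xi\!\!\int_0^\eta q(r-s)w(r,s)\,ds\,dr,\qquad \xi,\eta\ge0,
\end{equation}
by the Neumann series. Its $k$th term is symmetric in $(\xi,\eta)$ and bounded by $(\norm{q}_\infty\xi\eta)^k/(k!)^2$, so $w$ is continuous and symmetric. The formula
\[
\p_\xi w(\xi,\eta)=-\int_{\xi-\eta}^\xi q(z)w(\xi,\xi-z)\,dz
\]
and its mirror image for $\p_\eta w$ show that $w\in C^k$ implies $w\in C^{k+1}$ for $k=0,1,2$, with bounds. Thus $w\in C^3$ and $\norm{w}_{C^3([0,T]^2)}\le C$.

Let $W(y,t)$ be the function $w$, extended by zero outside the quadrant, in the variables $y=\xi-\eta$ and $t=\xi+\eta$. Applying $\p_\xi\p_\eta=\p_t^2-\p_y^2$ to \eqref{goursat} in the sense of distributions, we obtain
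\[
(\p_t^2-\p_y^2+q(y))W=\delta(\xi)\delta(\eta)=2\delta(y)\delta(t).
\]
In the coordinate $y=\tau(x)$, which equals $x$ near $0$, we have
\[
c^2\p_x^2=\p_y^2+2\rho\,\p_y=v^{1/2}(\p_y^2-q)\,v^{-1/2}.
\]
Therefore
\[
u(x,t)=-c(x)^{1/2}\int_{-\infty}^tW(\tau(x),s)\,ds
\]
satisfies $(\p_t^2-c^2\p_x^2)u=-2\delta(x)H(t)$. The function $u$ is locally Lipschitz, is even in $x$, and vanishes for $t\le|\tau(x)|$. For such a function this equation is the weak form of \eqref{wave} with $f=H$. By uniqueness $u=u^H$ on $M\times(0,2T)$, and so
\begin{equation}\label{mu}
\mu(t)=-\int_0^tw(s/2,s/2)\,ds .
\end{equation}
This gives the bound for $\mu$.

Define $B=\rho w-\p_\xi w$, where $\rho$ is evaluated at $\xi-\eta$. The bound for $B$ is clear. Since $\p_\xi\p_\eta w=-qw$,
\[
\p_\eta B=-\rho'w+\rho\,\p_\eta w+qw=\rho\,(\rho w+\p_\eta w).
\]
The last bracket equals $-B(\eta,\xi)$, because $w$ is symmetric and $\rho$ is odd. From $w(\xi,0)=1$ we get $B(\xi,0)=\rho(\xi)$. Finally, $\rho(0)=0$, the symmetry of $w$ and \eqref{mu} give $B(\xi,\xi)=-\p_\xi w(\xi,\xi)=\mu''(2\xi)$.
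\end{proof}

\begin{lemma}\label{lemrec}
For each $\kappa>0$ there are $n_*$ and $C$ with the following property. If $c\in\mathcal V^3$, $g\in L^2$, $n\ge n_*$ and
\begin{equation}\label{noise}
\norm{P^n(g-\mu)}_{L^2}\le\kappa\,n^{-9/2},
\end{equation}
then $\norm{\rho_g-\rho}_\infty\le Ch^2$.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $\kappa$. Write $B_{i,j}=B(ih,jh)$ and
\[
e_d=\max_{|i-j|\le d}|b_{i,j}-B_{i,j}|.
\]

We first show that $e_1=O(h^2)$. For $i>0$, the quotient \eqref{start} applied to a cubic polynomial returns its second derivative at $2ih$. Applied to $\mu$ it therefore returns $\mu''(2ih)+O(h^2)$, by Taylor's formula. By \eqref{noise} and the Cauchy--Schwarz inequality, the means of $g$ and $\mu$ differ by $O(h^{-1/2}h^{9/2})=O(h^4)$. Hence $s_i=B_{i,i}+O(h^2)$, and also $s_0=0=B_{0,0}$. By \eqref{B}, $\p_\eta B$ vanishes on the diagonal, so $B_{i,i\pm1}=B_{i,i}+O(h^2)$. The claim follows.

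Next, $\p_\eta B$ is bounded in $C^2$ by \eqref{B}, and
\[
\p_\eta B(ih,(i\pm d)h)=\pm\rho(dh)B_{i\pm d,\,i}=\pm B_{d,0}B_{i\pm d,\,i}.
\]
The midpoint rule thus shows that $B$ satisfies \eqref{rec} up to a small remainder:
\begin{equation}\label{consistent}
B_{i,\,i\pm(d+1)}=B_{i,\,i\pm(d-1)}+2h\,B_{d,0}\,B_{i\pm d,\,i}+O(h^3).
\end{equation}

Choose $K$ so that $|B|\le K$, $e_1\le Kh^2$, and the remainder in \eqref{consistent} is at most $Kh^3$. Put $\lambda=4K+2$. Subtracting \eqref{consistent} from \eqref{rec} gives
\[
e_{d+1}\le e_d+2h(2K+e_d)e_d+Kh^3 .
\]
Hence $e_d\le1$ implies $e_{d+1}+h^2\le(1+\lambda h)(e_d+h^2)$. Choose $n_*$ so that $(K+1)e^{\lambda T}h^2\le1$ for $n\ge n_*$. By induction,
\[
e_d+h^2\le(1+\lambda h)^{d-1}(K+1)h^2\le(K+1)e^{\lambda T}h^2\le1,\qquad 1\le d\le n.
\]
In particular $\rho_g-\rho=O(h^2)$ at the nodes $dh<T$, and both functions vanish on $[T,\infty)$. As $\norm{\rho}_{C^2}\le C$, linear interpolation adds an error $O(h^2)$.
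\end{proof}

\begin{lemma}\label{lemPhi}
Let $\rho,\wt\rho\in X$ be arbitrary with $\theta=\norm{\wt\rho-\rho}_\infty\le1$. Then
\[
\norm{\Phi(\wt\rho)-\Phi(\rho)}_{C^1}\le C\theta,
\]
where $C$ depends only on $T$ and a Lipschitz constant of $\rho$.
\end{lemma}

\begin{proof}
Let $c=\Phi(\rho)$, use the notation \eqref{Phi}, and mark the objects built from $\wt\rho$ with a tilde. The functions $v$ and $\wt v$ take values in $[1/C,C]$, and $|\wt\chi-\chi|\le C\theta$ on $[0,T]$. By the chain rule, $c'=-2\rho\circ\chi^{-1}$ and $\wt c\,'=-2\wt\rho\circ\wt\chi^{-1}$. In particular $c'$ has Lipschitz constant at most $C$. If $x=\wt\chi(y)$ with $y\le T$, then
\[
|\wt c\,'(x)-c'(x)|\le2|\wt\rho(y)-\rho(y)|+|c'(\chi(y))-c'(\wt\chi(y))|\le C\theta .
\]
If $x>\wt\chi(T)$, then $\wt c\,'(x)=0$, and $|c'(x)|\le C\theta$ because $x>\chi(T)-C\theta$ and $c'=0$ on $[\chi(T),\infty)$. Both derivatives vanish for $x\ge C$, and $\wt c(0)=c(0)=1$. Integration completes the proof.
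\end{proof}

\begin{proposition}\label{prop}
Each map $R_n:L^2\to Z$ is continuous. For each $\kappa>0$ there are $n_*$ and $C$ such that $\norm{R_n(g)-c}_Z\le C/n$ whenever $c\in\mathcal V^3$, $n\ge n_*$ and \eqref{noise} holds.
\end{proposition}

\begin{proof}
Moving one derivative onto $\varphi$, and using the mean value theorem, respectively, we have
\[
\norm{\Gamma_hf}_Z\le Ch^{-1}\norm{f}_{C^1},\qquad \norm{\Gamma_hc-c}_Z\le Ch\norm{c}_{C^3}.
\]
The numbers $b_{d,0}$ are polynomials in the means $g_k$, so $g\mapsto\rho_g$ is continuous from $L^2$ to $X$. By Lemma \ref{lemPhi}, $\Phi:X\to C^1_b(M)$ is continuous. Hence $R_n$ is continuous. If \eqref{noise} holds and $n$ is large, then Lemmas \ref{lemrec} and \ref{lemPhi} give $\norm{\Phi(\rho_g)-c}_{C^1}\le Ch^2$, and therefore
\[
\norm{R_n(g)-c}_Z\le\norm{\Gamma_h(\Phi(\rho_g)-c)}_Z+\norm{\Gamma_hc-c}_Z\le Ch.\qedhere
\]
\end{proof}

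\begin{proof}[Proof of Theorem \ref{thm1}]
The maps $\mathcal R^{(0)}_\alpha$ are continuous by Proposition \ref{prop}. For $\alpha=\epsilon^{4/45}$, the number $n=n(\alpha)$ is the power of two with $\frac12\epsilon^{-2/9}<n\le\epsilon^{-2/9}$. Thus $\epsilon\le n^{-9/2}$, and Proposition \ref{prop} shows that for $\epsilon<(2n_*)^{-9/2}$
\begin{equation}\label{final}
\norm{P^n(g-\mu)}_{L^2}\le\kappa\epsilon
\quad\Longrightarrow\quad
\norm{R_n(g)-c}_Z\le C\epsilon^{2/9}.
\end{equation}
Take $\kappa=1$. The hypothesis of \eqref{final} holds whenever $\norm{g-\mu}_{L^2}\le\epsilon$, and in particular for $g=\mu$. So $\mathcal R^{(0)}_\alpha$ is an admissible regularization strategy. If $N=2^l\ge N_0(\epsilon)$, then $n$ divides $N$, since $2/9<4/7$. Hence $P^nP^N=P^n$ and
\[
\norm{P^n(\wt m-\mu)}_{L^2}=\norm{P^n(\wt m-P^N\mu)}_{L^2}\le\epsilon .
\]
The estimate now follows from \eqref{final}.
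\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The maps $\mathcal R^{(1)}_\alpha$ are continuous, and for $\alpha=\epsilon^{4/9}$ we have $\mathcal R^{(1)}_\alpha(L)=R_n(LH)$ with the same $n$ as above. If $\norm{L-\Lambda}_Y\le\epsilon$, then $\norm{LH-\mu}_{L^2}\le(2T)^{1/2}\epsilon$. So \eqref{final} shows that $\mathcal R^{(1)}_\alpha$ is an admissible regularization strategy. Since $H\in\mathcal P^N$, we have $\Lambda_NH=P^N\mu$. As $\mu$ is Lipschitz by Lemma \ref{lemB} and $N\ge\epsilon^{-4}$,
\[
\|\wt\Lambda_NH-\mu\|_{L^2}\le(2T)^{1/2}\epsilon+\norm{P^N\mu-\mu}_{L^2}\le(2T)^{1/2}\epsilon+C/N\le\kappa\epsilon
\]
for a constant $\kappa$. The estimate again follows from \eqref{final}.
\end{proof}

\section{An example}

The following example is not needed for the proofs above. It shows that, with constants uniform over $\mathcal V^3$, no method can improve the exponent $2/9$ in Theorem \ref{thm1}. Assume that $C_0<1<C_1$, $m>1$ and $L_0<L_1$. Fix $y_0\in(L_0,L_1)$ and a non-zero $\psi\in C_c^\infty(-1,1)$, on which the constants may now depend. For small $\nu>0$ let
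\[
\rho(y)=\nu^2\psi''\Big(\frac{y-y_0}{\nu}\Big),\qquad c=\Phi(\rho).
\]
Then $v=\exp(-2\nu^3\psi'((y-y_0)/\nu))$, so $c\in\mathcal V^3$ for all small $\nu$, provided that $\psi$ was chosen small enough in $C^4$. Since $c''\circ\chi=-2\rho'/v$, we have $\norm{c-1}_Z\ge\nu/C$.

Integrating \eqref{B} in $\eta$ gives $|B(\xi,\eta)-\rho(\xi)|\le C\nu^3\norm{B}_\infty$. Hence $B=O(\nu^2)$ and $\mu''(t)=\rho(t/2)+O(\nu^5)$. By \eqref{mu}, $\mu(0)=0$ and $\mu'(0)=-1$, so
\[
\mu(t)+t=4\nu^4\psi\Big(\frac{t/2-y_0}{\nu}\Big)+O(\nu^5),\qquad \norm{\mu+t}_{L^2}\le C\nu^{9/2}.
\]
The constant speed $1$ produces the signal $-t$. At the noise level $\epsilon=C\nu^{9/2}$, the same measurement $P^N(-t)$ is therefore compatible with both $1$ and $c$. For one of these two speeds the reconstruction error is at least $\frac12\norm{c-1}_Z\ge\epsilon^{2/9}/C$.

\end{document}
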